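\documentclass[]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ds}{\displaystyle}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}

\title{A short derivation of the Marchenko system for the first-order discrete system associated with the derivative NLS system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short, self-contained proof is given for the theorem of Aktosun and Ercan that establishes the Marchenko system, and the recovery of the potentials from it, for the linear system associated with the semi-discrete derivative NLS system. Each column of the Marchenko system is obtained by writing one auxiliary solution in two bases and comparing the coefficients of a single Laurent series. No transformation to an Ablowitz-Ladik system is used, and the bound states play no part in the derivation. They appear, with any multiplicities, only when the residue theorem is applied to a scalar function in order to express the kernel through matrix triplets. The argument needs only summable potentials, allows spectral singularities, and also yields the unique solvability of the Marchenko system.
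\end{abstract}

\section{Introduction}
\label{sec:1}

This paper concerns the Marchenko method for the first-order discrete system
\begin{equation}\label{1.1}
\begin{bmatrix}\alpha_n\\ \beta_n\end{bmatrix}
=X_n\begin{bmatrix}\alpha_{n+1}\\ \beta_{n+1}\end{bmatrix},\quad
X_n:=\begin{bmatrix}
z&(z-z^{-1})\,q_n\\
\noalign{\smallskip}
z\,r_n&z^{-1}+(z-z^{-1})\,q_nr_n
\end{bmatrix},\qquad n\in\mathbb Z.
\end{equation}
The spectral parameter $z$ lies on the unit circle $\mathbb T,$ and the complex-valued potential pair $(q,r)$ is subject to
\begin{equation}\label{1.2}
\sum_{j\in\mathbb Z}\left(|q_j|+|r_j|\right)<\infty,\quad
1-q_nr_n\ne0,\quad 1+q_nr_{n+1}\ne0,\qquad n\in\mathbb Z.
\end{equation}
The system \eqref{1.1} is the linear problem for the semi-discrete derivative NLS (nonlinear Schr\"odinger) system, also called the semi-discrete Kaup-Newell system \cite{T2002}.

Tsuchida \cite{T2012} solved that nonlinear system, in the case of simple bound states, through its connection with the Ablowitz-Ladik system. Aktosun and Ercan \cite{AE} then obtained a Marchenko system of the standard form whose input is the scattering data set of \eqref{1.1} itself, with bound states of any multiplicities. Their main result has two parts: the Marchenko system \eqref{5.2} holds with the kernel \eqref{4.6}, and the potentials are recovered from it by \eqref{5.6}. These are Theorems~6.1 and 6.3 of \cite{AE}, stated there for rapidly decaying potentials. (All our references to \cite{AE} are to the arXiv version of January 2021.) Our goal is to give a simpler proof of both parts.

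The proof in \cite{AE} starts with the Marchenko system for an Ablowitz-Ladik system. The Jost solutions, scattering coefficients, dependency constants, and norming constants are then carried over to \eqref{1.1} by a gauge transformation (Theorems~3.3, 3.4, 4.2, and 4.6 there). It is remarked in \cite{AE} that the classical contour integration could also be applied to \eqref{1.1} directly. On either route the multiple poles require considerable work. One must show that dependency constants independent of $n$ exist, evaluate the residues of a vector-valued function, re-expand those residues in the Fourier coefficients of a Jost solution, and match the contributions of opposite poles (see Theorems~4.3 and 4.7 there). Later papers such as \cite{AEU,E2026} deal with continuous systems, and we know of no other proof for \eqref{1.1}.

We replace the gauge transformation and those steps by the two identities
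\begin{equation*}
\chi_n=\bar\psi_n+\rho\,\psi_n\quad\text{on }\mathbb T,\qquad
\chi_n=T\phi_n-T\gamma\,\psi_n\quad\text{near }z=0,
\end{equation*}
each of which is checked by evaluating a $2\times2$ determinant. Here $\psi_n,$ $\bar\psi_n,$ $\phi_n$ are Jost solutions, $T$ is a transmission coefficient, $\rho$ and $\gamma$ are scalar functions independent of $n,$ and $\chi_n$ is a solution to \eqref{1.1} with no poles in $0<|z|\le1.$ The Fourier series of $\chi_n$ on $\mathbb T$ is therefore also its Laurent series at $z=0.$ Equating the coefficients gives the first column of the Marchenko system, and the second column is obtained in the same way at $z=\infty.$ Beyond linear algebra, we use only absolutely convergent series and products and the residue theorem. No result of \cite{AE} is assumed.

Several ingredients come from earlier work. Normalizing an auxiliary solution at a point beyond which the potential is small is the idea that Zhou \cite{Z1989} used to treat spectral singularities in Riemann-Hilbert problems; see \cite{JLPS} for the derivative NLS equation. Absorbing the bound states into the kernel by moving a contour past them is classical when the reflection coefficient can be continued \cite{AKNS}. Infinite products for the Jost solutions appear in \cite{T2012}, the use of the Wiener algebra is standard, and so is the normalization of discrete kernels by their leading coefficients \cite{APT}. The recovery of the potentials from solutions at $z=1$ is due to \cite{T2012,AE}, and the description of bound states by matrix triplets is taken from \cite{ADV,AE}. Our contribution is to use the auxiliary solution to obtain the Marchenko system, all the dependency constants, and the unique solvability from one pair of identities.

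The material is arranged as follows. In Section~\ref{sec:2} we construct the Jost solutions, and in Section~\ref{sec:3} we introduce the auxiliary solutions and the kernel. In Section~\ref{sec:4} we show that this kernel is the one used in \cite{AE}. In Section~\ref{sec:5} we derive the Marchenko system and the recovery formulas, which completes the proof of the main result. Section~\ref{sec:6} contains two supplements, on the unique solvability and on spectral singularities.

\section{The Jost solutions and scattering coefficients}
\label{sec:2}

In this section we write the Jost solutions as infinite products and read off their values at $z=0,$ $z=\infty,$ and $z=1.$

Let $Z:=\operatorname{diag}(z,z^{-1}).$ The Jost solutions are the column-vector solutions to \eqref{1.1} determined by
\begin{equation*}
\lim_{n\to+\infty}Z^n\begin{bmatrix}\bar\psi_n&\psi_n\end{bmatrix}=I,\qquad
\lim_{n\to-\infty}Z^n\begin{bmatrix}\phi_n&\bar\phi_n\end{bmatrix}=I.
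\end{equation*}
Bars are labels only; no complex conjugates occur in this paper. We write $[\,\cdot\,]_i$ and $[\,\cdot\,]_{ij}$ for the entries of vectors and matrices. By \eqref{1.2}, the products
\begin{equation*}
D_n:=\prod_{j\le n}(1-q_jr_j),\qquad E_n:=\prod_{j\le n}(1+q_jr_{j+1})
\end{equation*}
converge and are nonzero for $n\in\mathbb Z$ and for $n=\infty.$

Let $\mathcal W$ be the Wiener algebra of functions $f=\sum f_kz^k$ on $\mathbb T$ with the finite norm $\|f\|:=\sum|f_k|.$ Let $\mathcal W_+$ and $\mathcal W_-$ be its closed subalgebras of power series in $z^2$ and in $z^{-2},$ respectively. Their elements are even, and they extend analytically to $|z|<1$ and to $1<|z|\le\infty,$ respectively, with continuity up to $\mathbb T.$ A vector or matrix is said to belong to one of these spaces if its entries do. As the norm of a matrix we take the largest column sum of the norms of its entries. This norm is submultiplicative and is unchanged by multiplication by $Z^{\pm1}$ on either side.

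The next proposition contains all that we need from the direct problem.

\begin{proposition}\label{prop:2.1}
Suppose that $(q,r)$ satisfies \eqref{1.2}. Then the Jost solutions exist and have these properties:
\begin{enumerate}
\item[{\rm(a)}] The vectors $z^{-n}\psi_n$ and $z^n\phi_n$ belong to $\mathcal W_+,$ and $z^n\bar\psi_n$ and $z^{-n}\bar\phi_n$ belong to $\mathcal W_-.$ The matrices $[\bar\psi_n\ \ \psi_n]$ and $[\phi_n\ \ \bar\phi_n]$ have determinant $1,$ and $Z^n[\bar\psi_n\ \ \psi_n]\to I$ in norm as $n\to+\infty.$

\item[{\rm(b)}] At $z=0$ and $z=\infty$ we have
\begin{align}
z^n\bar\psi_n\big|_{\infty}&=\frac{E_\infty}{E_{n-1}}\begin{bmatrix}1\\ r_n\end{bmatrix},&
z^{-n}\psi_n\big|_{0}&=\frac{D_\infty}{D_n}\begin{bmatrix}-q_n\\ 1-q_nr_n\end{bmatrix},\label{2.1}\\
z^n\phi_n\big|_{0}&=D_{n-1}\begin{bmatrix}1\\ 0\end{bmatrix},&
z^{-n}\bar\phi_n\big|_{\infty}&=E_{n-2}\begin{bmatrix}-q_{n-1}\\ 1\end{bmatrix}.\label{2.2}
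\end{align}

\item[{\rm(c)}] At $z=1$ we have
\begin{equation}\label{2.3}
\begin{bmatrix}\bar\psi_n(1)&\psi_n(1)\end{bmatrix}
=\begin{bmatrix}1&0\\ \sum_{j\ge n}r_j&1\end{bmatrix}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\det X_j=1$ and
\begin{equation}\label{2.4}
\begin{split}
X_j&=z\begin{bmatrix}1\\ r_j\end{bmatrix}\begin{bmatrix}1&q_j\end{bmatrix}
+\frac1z\begin{bmatrix}-q_j\\ 1-q_jr_j\end{bmatrix}\begin{bmatrix}0&1\end{bmatrix},\\
X_j^{-1}&=z\begin{bmatrix}-q_j\\ 1\end{bmatrix}\begin{bmatrix}-r_j&1\end{bmatrix}
+\frac1z\begin{bmatrix}1\\ 0\end{bmatrix}\begin{bmatrix}1-q_jr_j&q_j\end{bmatrix}.
\end{split}
\end{equation}
Put $Y_j:=Z^jX_jZ^{-j-1}.$ The numbers $\|Y_j^{\pm1}-I\|=\|X_j^{\pm1}-Z^{\pm1}\|$ are summable in $j.$ Hence the products $Y_nY_{n+1}\cdots$ and $Y_{n-1}^{-1}Y_{n-2}^{-1}\cdots$ converge in norm, and they tend to $I$ as $n\to+\infty$ and $n\to-\infty,$ respectively. Multiplying them on the left by $Z^{-n}$ gives the Jost solutions:
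\begin{equation}\label{2.5}
\begin{split}
\begin{bmatrix}\bar\psi_n&\psi_n\end{bmatrix}&=\lim_{m\to+\infty}X_nX_{n+1}\cdots X_{m-1}\,Z^{-m},\\
\begin{bmatrix}\phi_n&\bar\phi_n\end{bmatrix}&=\lim_{m\to-\infty}X_{n-1}^{-1}X_{n-2}^{-1}\cdots X_m^{-1}\,Z^{-m}.
\end{split}
\end{equation}
Both limits have determinant $1.$ Column by column, \eqref{2.5} reads
\begin{align*}
z^n\bar\psi_n&=\lim\,\frac{X_n}{z}\cdots\frac{X_{m-1}}{z}\begin{bmatrix}1\\ 0\end{bmatrix},&
z^{-n}\psi_n&=\lim\,(zX_n)\cdots(zX_{m-1})\begin{bmatrix}0\\ 1\end{bmatrix},\\
z^n\phi_n&=\lim\,(zX_{n-1}^{-1})\cdots(zX_m^{-1})\begin{bmatrix}1\\ 0\end{bmatrix},&
z^{-n}\bar\phi_n&=\lim\,\frac{X_{n-1}^{-1}}{z}\cdots\frac{X_m^{-1}}{z}\begin{bmatrix}0\\ 1\end{bmatrix}.
\end{align*}
By \eqref{2.4} we have $zX_j^{\pm1}\in\mathcal W_+$ and $X_j^{\pm1}/z\in\mathcal W_-,$ which proves (a). At $z=0$ or $z=\infty,$ as appropriate, each factor reduces to one of the rank-one matrices in \eqref{2.4}. Multiplying each row by the column that follows it gives (b). Finally, (c) follows from \eqref{2.5} because $X_j(1)=\left[\begin{smallmatrix}1&0\\ r_j&1\end{smallmatrix}\right].$
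\end{proof}

By (a), $\psi_n$ and $\phi_n$ extend as solutions to \eqref{1.1} for $0<|z|\le1,$ and $\bar\psi_n$ and $\bar\phi_n$ do so for $|z|\ge1.$ The transmission coefficients $T,$ $\bar T$ and the right reflection coefficients $R,$ $\bar R$ are given by
\begin{align*}
1/T&:=\det\begin{bmatrix}\phi_n&\psi_n\end{bmatrix},&
R/T&:=\det\begin{bmatrix}\bar\psi_n&\phi_n\end{bmatrix},\\
1/\bar T&:=\det\begin{bmatrix}\bar\psi_n&\bar\phi_n\end{bmatrix},&
\bar R/\bar T&:=\det\begin{bmatrix}\bar\phi_n&\psi_n\end{bmatrix}.
\end{align*}
These determinants do not depend on $n$ because $\det X_n=1.$ By Cramer's rule,
\begin{equation}\label{2.6}
\phi_n=\frac1T\,\bar\psi_n+\frac RT\,\psi_n,\quad
\bar\phi_n=\frac1{\bar T}\,\psi_n+\frac{\bar R}{\bar T}\,\bar\psi_n,\qquad z\in\mathbb T,
\end{equation}
so our definition agrees with the one in \cite{AE} by the asymptotics as $n\to+\infty.$ Proposition~\ref{prop:2.1} shows that $1/T\in\mathcal W_+$ and $1/\bar T\in\mathcal W_-,$ with
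\begin{equation}\label{2.7}
1/T(0)=D_\infty\ne0,\qquad 1/\bar T(\infty)=E_\infty\ne0.
\end{equation}
Thus $T$ is analytic near $z=0$ and $\bar T$ is analytic near $z=\infty.$

\section{The auxiliary solutions}
\label{sec:3}

In this section we establish the identities on which our proof rests, and we define the Marchenko kernel.

Fix an integer $\nu$ so large that $\|Z^\nu[\bar\psi_\nu\ \ \psi_\nu]-I\|<1.$ By the geometric series, the diagonal entries $z^{-\nu}[\psi_\nu]_2$ and $z^\nu[\bar\psi_\nu]_1$ are invertible in $\mathcal W_+$ and $\mathcal W_-,$ respectively. We can therefore define
\begin{equation}\label{3.1}
\rho:=-\frac{[\bar\psi_\nu]_2}{[\psi_\nu]_2},\quad
\gamma:=\frac{[\phi_\nu]_2}{[\psi_\nu]_2},\qquad
\bar\rho:=-\frac{[\psi_\nu]_1}{[\bar\psi_\nu]_1},\quad
\bar\gamma:=\frac{[\bar\phi_\nu]_1}{[\bar\psi_\nu]_1}.
\end{equation}
These four functions are even, with $\rho,\bar\rho\in\mathcal W,$ $z^{2\nu}\gamma\in\mathcal W_+,$ and $z^{-2\nu}\bar\gamma\in\mathcal W_-.$ Let $\chi_n$ and $\bar\chi_n$ be the solutions to \eqref{1.1} whose values at $n=\nu$ are
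\begin{equation*}
\chi_\nu:=\frac1{[\psi_\nu]_2}\begin{bmatrix}1\\ 0\end{bmatrix},\qquad
\bar\chi_\nu:=\frac1{[\bar\psi_\nu]_1}\begin{bmatrix}0\\ 1\end{bmatrix}.
\end{equation*}
The next proposition expresses each of them in two ways.

\begin{proposition}\label{prop:3.1}
Suppose that $(q,r)$ satisfies \eqref{1.2}, and let $n\in\mathbb Z.$
\begin{enumerate}
\item[{\rm(a)}] Up to factors that are integer powers of $z,$ the vector $\chi_n$ belongs to $\mathcal W_+$ and the vector $\bar\chi_n$ belongs to $\mathcal W_-.$

\item[{\rm(b)}] We have
\begin{align}
\bar\psi_n+\rho\,\psi_n&=\chi_n\quad(z\in\mathbb T),&
\phi_n-\gamma\,\psi_n&=\frac1T\,\chi_n\quad(0<|z|\le1),\label{3.2}\\
\psi_n+\bar\rho\,\bar\psi_n&=\bar\chi_n\quad(z\in\mathbb T),&
\bar\phi_n-\bar\gamma\,\bar\psi_n&=\frac1{\bar T}\,\bar\chi_n\quad(|z|\ge1).\label{3.3}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds for $n=\nu,$ and hence for all $n$ because $zX_j^{\pm1}\in\mathcal W_+$ and $X_j^{\pm1}/z\in\mathcal W_-.$ Both sides of each equality in (b) solve \eqref{1.1}, so it is enough to take $n=\nu.$ For any column vector $v$ we have
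\begin{equation*}
v-\frac{[v]_2}{[\psi_\nu]_2}\,\psi_\nu=\det\begin{bmatrix}v&\psi_\nu\end{bmatrix}\chi_\nu,\qquad
v-\frac{[v]_1}{[\bar\psi_\nu]_1}\,\bar\psi_\nu=\det\begin{bmatrix}\bar\psi_\nu&v\end{bmatrix}\bar\chi_\nu.
\end{equation*}
Take $v=\bar\psi_\nu$ and $v=\phi_\nu$ in the first formula, and $v=\psi_\nu$ and $v=\bar\phi_\nu$ in the second.
\end{proof}

Let us write the Fourier and Laurent expansions
\begin{align*}
\rho&=\sum_k\rho_k\,z^{-k}\quad\text{on }\mathbb T,&
T\gamma&=\sum_{k\le2\nu}\sigma_k\,z^{-k}\quad\text{near }z=0,\\
\bar\rho&=\sum_k\bar\rho_k\,z^{k}\quad\text{on }\mathbb T,&
\bar T\bar\gamma&=\sum_{k\le2\nu}\bar\sigma_k\,z^{k}\quad\text{near }z=\infty.
\end{align*}
We define the Marchenko kernel by
\begin{equation}\label{3.4}
\Omega_k:=\rho_k+\sigma_k,\qquad \bar\Omega_k:=\bar\rho_k+\bar\sigma_k,\qquad
F_k:=\begin{bmatrix}0&\bar\Omega_k\\ \Omega_k&0\end{bmatrix}.
\end{equation}
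The kernel vanishes for odd $k,$ and it is absolutely summable on every half line $k\ge k_0.$

\section{The bound states}
\label{sec:4}

In this section we show that \eqref{3.4} is the kernel of \cite{AE}. The latter is built from finitely many bound states and from the integrals
\begin{equation}\label{4.1}
\hat R_k:=\frac1{2\pi i}\oint_{\mathbb T}R\,z^{k-1}\,dz,\qquad
\hat{\bar R}_k:=\frac1{2\pi i}\oint_{\mathbb T}\bar R\,z^{-k-1}\,dz.
\end{equation}
Its definition presupposes that there are no spectral singularities, i.e.\ that $1/T$ and $1/\bar T$ have no zeros on $\mathbb T.$ Indeed, for the potentials considered in \cite{AE}, one of the integrands in \eqref{4.1} is otherwise not integrable; see Section~\ref{sec:6}. We assume the absence of spectral singularities in this section only.

We first recall the bound-state data of \cite{AE}. The even function $1/T$ is nonzero on $\mathbb T$ and at $z=0.$ Its zeros in $|z|<1$ thus form finitely many pairs $\pm z_j,$ of multiplicity $m_j,$ for $1\le j\le N.$ Let $t_{jp}$ be the coefficient of $(z-z_j)^{-p}$ in the Laurent series of $T$ at $z_j.$ The dependency constants $\gamma_{jp}$ are defined by requiring that
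\begin{equation}\label{4.2}
\phi_n^{(p)}(z_j)=\sum_{l=0}^p\binom pl\,\gamma_{j(p-l)}\,\psi_n^{(l)}(z_j),\qquad 0\le p<m_j,\quad n\in\mathbb Z,
\end{equation}
where the superscripts denote $z$-derivatives. Their existence is part of the theorem below. The zeros $\pm\bar z_j$ of $1/\bar T$ in $|z|>1$ and the numbers $\bar N,$ $\bar m_j,$ $\bar t_{jp},$ $\bar\gamma_{jp}$ are defined likewise from $\bar T,$ $\bar\phi_n,$ $\bar\psi_n.$ The norming constants are
\begin{equation}\label{4.3}
c_{jp}:=-2\sum_{l=0}^{m_j-1-p}t_{j(p+1+l)}\,\frac{\gamma_{jl}}{l!},\qquad
\bar c_{jp}:=2\sum_{l=0}^{\bar m_j-1-p}\bar t_{j(p+1+l)}\,\frac{\bar\gamma_{jl}}{l!}.
\end{equation}
Let $A_j$ be the upper triangular $m_j\times m_j$ Jordan block with the eigenvalue $z_j,$ let $B_j$ be the last column of the $m_j\times m_j$ identity matrix, and let $C_j:=[c_{j(m_j-1)}\ \cdots\ c_{j1}\ \ c_{j0}].$ The first matrix triplet is
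\begin{equation}\label{4.4}
A:=\operatorname{diag}(A_1,\dots,A_N),\quad
B:=\begin{bmatrix}B_1\\ \vdots\\ B_N\end{bmatrix},\quad
C:=\begin{bmatrix}C_1&\cdots&C_N\end{bmatrix},
\end{equation}
and $(\bar A,\bar B,\bar C)$ is formed in the same way from the barred data. For a function $h$ analytic at $z_j,$ the last column of $h(A_j)$ lists the Taylor coefficients of $h$ from the bottom up, and so
\begin{equation}\label{4.5}
C_j\,h(A_j)\,B_j=\sum_{p=0}^{m_j-1}c_{jp}\,\frac{h^{(p)}(z_j)}{p!}.
\end{equation}

The next theorem identifies the two kernels.

\begin{theorem}\label{thm:4.1}
Suppose that $(q,r)$ satisfies \eqref{1.2} and that there are no spectral singularities. Then the dependency constants exist and are unique. The kernel \eqref{3.4}, which is zero for odd $k,$ satisfies
\begin{equation}\label{4.6}
\Omega_k=\hat R_k+CA^{k-1}B,\quad
\bar\Omega_k=\hat{\bar R}_k+\bar C\bar A^{-k-1}\bar B,\qquad k\text{ even}.
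\end{equation}
\end{theorem}

\begin{proof}
By \eqref{3.2}, $\phi_n-\gamma\psi_n$ vanishes at $z_j$ to order at least $m_j.$ Hence \eqref{4.2} holds with $\gamma_{jp}=\gamma^{(p)}(z_j).$ There is no other choice, because \eqref{4.2} is triangular and $\psi_\nu(z_j)\ne0.$ Now \eqref{4.3} says that $c_{jp}$ is the coefficient of $(z-z_j)^{-p-1}$ in $-2T\gamma.$ By \eqref{4.5} with $h=z^{k-1},$
\begin{equation*}
-2\Res_{z=z_j}\,T\gamma\,z^{k-1}=C_jA_j^{k-1}B_j.
\end{equation*}
From \eqref{2.6} at $n=\nu$ and \eqref{3.1} we get $R=\rho+T\gamma$ on $\mathbb T.$ For even $k$ the function $T\gamma\,z^{k-1}$ is odd, so its residues at $z_j$ and $-z_j$ are equal. Its residue at $z=0$ is $\sigma_k,$ and it is continuous up to $\mathbb T.$ The residue theorem gives
\begin{equation*}
\hat R_k=\rho_k+\sigma_k+2\sum_{j=1}^N\Res_{z=z_j}\,T\gamma\,z^{k-1}=\Omega_k-CA^{k-1}B.
\end{equation*}
In the same way, \eqref{3.3} gives $\bar\gamma_{jp}=\bar\gamma^{(p)}(\bar z_j),$ so that $\bar c_{jp}$ is the coefficient of $(z-\bar z_j)^{-p-1}$ in $2\bar T\bar\gamma.$ Since $\bar R=\bar\rho+\bar T\bar\gamma$ on $\mathbb T,$ moving the contour out to a large circle gives
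\begin{equation*}
\hat{\bar R}_k=\bar\rho_k+\bar\sigma_k-2\sum_{j=1}^{\bar N}\Res_{z=\bar z_j}\,\bar T\bar\gamma\,z^{-k-1}
=\bar\Omega_k-\bar C\bar A^{-k-1}\bar B.\qedhere
\end{equation*}
\end{proof}

\section{The Marchenko system}
\label{sec:5}

In this section we prove the two parts of the main result. By Proposition~\ref{prop:2.1}(a) we have the expansions
\begin{equation*}
\psi_n=\sum_{l\ge n}K_{nl}\,z^l,\qquad \bar\psi_n=\sum_{l\ge n}\bar K_{nl}\,z^{-l},
\end{equation*}
with absolutely summable coefficients. Put $\mathbf K_{nl}:=[\bar K_{nl}\ \ K_{nl}].$ By \eqref{2.1},
\begin{equation}\label{5.1}
\mathbf K_{nn}=\begin{bmatrix}1&-q_n\\ r_n&1-q_nr_n\end{bmatrix}
\begin{bmatrix}E_\infty/E_{n-1}&0\\ 0&D_\infty/D_n\end{bmatrix}.
\end{equation}
The first factor has determinant $1,$ so $\mathbf K_{nn}$ is invertible. As in \cite{AE}, we let
\begin{equation*}
\mathbf M_{nl}=\begin{bmatrix}\bar M_{nl}&M_{nl}\end{bmatrix}:=\mathbf K_{nn}^{-1}\,\mathbf K_{nl},\qquad l\ge n,
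\end{equation*}
and in particular $\mathbf M_{nn}=I.$

The following theorem contains Theorem~6.1 of \cite{AE}.

\begin{theorem}\label{thm:5.1}
Suppose that $(q,r)$ satisfies \eqref{1.2}. Then, for all integers $m>n,$
\begin{equation}\label{5.2}
\mathbf M_{nm}+\begin{bmatrix}0&\bar\Omega_{n+m}\\ \Omega_{n+m}&0\end{bmatrix}
+\sum_{l=n+1}^\infty\mathbf M_{nl}\begin{bmatrix}0&\bar\Omega_{l+m}\\ \Omega_{l+m}&0\end{bmatrix}=0,
\end{equation}
with the kernel \eqref{3.4}. In the absence of spectral singularities, this kernel is given by the reflection coefficients and the matrix triplets as in \eqref{4.6}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:3.1}(a), the Fourier series of $\chi_n$ on $\mathbb T$ is also its Laurent series at $z=0.$ For $m\ge n$ we find its coefficient of $z^{-m}$ from each equality in \eqref{3.2}. On $\mathbb T$ we have $\chi_n=\bar\psi_n+\rho\psi_n,$ and the coefficient is $\bar K_{nm}+\sum_lK_{nl}\,\rho_{l+m}.$ Near $z=0$ we have $\chi_n=T\phi_n-T\gamma\,\psi_n,$ and the coefficient is that of $T\phi_n$ minus $\sum_lK_{nl}\,\sigma_{l+m}.$ Therefore,
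\begin{equation}\label{5.3}
\bar K_{nm}+\sum_{l\ge n}K_{nl}\,\Omega_{l+m}=\text{coefficient of $z^{-m}$ in $T\phi_n$ at $z=0$}.
\end{equation}
The same comparison for the coefficient of $z^m$ in $\bar\chi_n,$ using \eqref{3.3}, gives
\begin{equation}\label{5.4}
K_{nm}+\sum_{l\ge n}\bar K_{nl}\,\bar\Omega_{l+m}=\text{coefficient of $z^{m}$ in $\bar T\bar\phi_n$ at $z=\infty$}.
\end{equation}
Since $z^nT\phi_n$ is analytic at $0$ and $z^{-n}\bar T\bar\phi_n$ is analytic at $\infty,$ both right-hand sides vanish for $m>n.$ Thus $\mathbf K_{nm}+\sum_{l\ge n}\mathbf K_{nl}F_{l+m}=0,$ and multiplication on the left by $\mathbf K_{nn}^{-1}$ yields \eqref{5.2}. The last assertion is Theorem~\ref{thm:4.1}.
\end{proof}

Next we recover the potentials. The formulas in \eqref{5.6}, written out in components, are those of Theorem~6.3 of \cite{AE}.

\begin{theorem}\label{thm:5.2}
Suppose that $(q,r)$ satisfies \eqref{1.2}, and let
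\begin{equation}\label{5.5}
S_n:=\sum_{l=n}^\infty\mathbf M_{nl}=I+\sum_{l=n+1}^\infty\mathbf M_{nl}.
\end{equation}
Then $\det S_n$ and $[S_n]_{22}$ are nonzero for all $n\in\mathbb Z,$ and
\begin{equation}\label{5.6}
q_n=\frac{[S_n]_{12}\,[S_n]_{22}}{\det S_n},\qquad
r_n=\frac{[S_{n-1}]_{21}}{[S_{n-1}]_{22}}-\frac{[S_n]_{21}}{[S_n]_{22}}.
\end{equation}
\end{theorem}

\begin{proof}
We have $S_n=\mathbf K_{nn}^{-1}\,[\bar\psi_n(1)\ \ \psi_n(1)].$ With $w_n:=\sum_{j>n}r_j,$ it follows from \eqref{2.3} and \eqref{5.1} that
\begin{equation*}
S_n=\begin{bmatrix}E_{n-1}/E_\infty&0\\ 0&D_n/D_\infty\end{bmatrix}
\begin{bmatrix}1+q_nw_n&q_n\\ w_n&1\end{bmatrix}.
\end{equation*}
The first factor is invertible and the second has determinant $1.$ Hence the denominators in \eqref{5.6} are nonzero, $[S_n]_{12}[S_n]_{22}=q_n\det S_n,$ and $[S_n]_{21}/[S_n]_{22}=w_n.$ Since $r_n=w_{n-1}-w_n,$ we obtain \eqref{5.6}.
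\end{proof}

This completes the proof of the result of Aktosun and Ercan.

\section{The solution to the inverse problem}
\label{sec:6}

In this section we add two supplements. The first is that \eqref{5.2} has only one solution, which is asserted without proof in Section~8 of \cite{AE}. It follows from the case $m=n$ of \eqref{5.3} and \eqref{5.4} by the familiar elimination of one unknown at a time.

\begin{theorem}\label{thm:6.1}
Suppose that $(q,r)$ satisfies \eqref{1.2}. Then, for each $n\in\mathbb Z,$ the sequence $\{\mathbf M_{nm}\}_{m>n}$ is the only bounded solution to \eqref{5.2}.
\end{theorem}

\begin{proof}
We must show that a bounded sequence of row vectors satisfying
\begin{equation}\label{6.1}
x_m+\sum_{l>n}x_l\,F_{l+m}=0,\qquad m>n,
\end{equation}
is zero. If $n$ is so large that $\sum_{k>2n}(|\Omega_k|+|\bar\Omega_k|)<1,$ this follows by taking the supremum over $m.$ Suppose that it holds for some $n,$ and let $\{x_m\}_{m\ge n}$ be a bounded solution to \eqref{6.1} with $n-1$ in place of $n.$ By \eqref{5.2} the sequence $\{x_m-x_n\mathbf M_{nm}\}_{m>n}$ solves \eqref{6.1}, so $x_m=x_n\mathbf M_{nm}$ for all $m\ge n.$ The remaining equation, with $m=n,$ becomes $x_n\mathbf K_{nn}^{-1}\Delta_n=0,$ where
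\begin{equation*}
\Delta_n:=\mathbf K_{nn}+\sum_{l\ge n}\mathbf K_{nl}\,F_{l+n}
=\begin{bmatrix}1&-q_{n-1}\\ 0&1\end{bmatrix}
\begin{bmatrix}D_{n-1}/D_\infty&0\\ 0&E_{n-2}/E_\infty\end{bmatrix}.
\end{equation*}
Here we have used \eqref{5.3} and \eqref{5.4} together with \eqref{2.2} and \eqref{2.7}. As $\Delta_n$ is invertible, we get $x_n=0,$ and hence $x_m=0$ for all $m\ge n.$ Downward induction on $n$ finishes the proof.
\end{proof}

Thus, given the scattering data of a pair $(q,r)$ that satisfies \eqref{1.2} and has no spectral singularities, one forms the kernel \eqref{4.6}, takes the unique bounded solution to \eqref{5.2}, and obtains $(q,r)$ from \eqref{5.5} and \eqref{5.6}.

The second supplement justifies our statement in Section~\ref{sec:4} that the kernel of \cite{AE} is defined only in the absence of spectral singularities. Let the potentials decay rapidly, as in \cite{AE}. On $\mathbb T$ the $z$-derivatives of the factors $Y_j^{\pm1}$ in the proof of Proposition~\ref{prop:2.1} are $O((1+|j|)(|q_j|+|r_j|)),$ which is summable in $j.$ Hence the Jost solutions and $1/T$ are Lipschitz continuous on $\mathbb T.$ Suppose that $1/T$ vanishes at some $z_0\in\mathbb T.$ Since $\phi_n(z_0)\ne0,$ we see from \eqref{2.6} that the continuous function $R/T$ is nonzero at $z_0.$ Consequently $|R(z)|\ge c/|z-z_0|$ near $z_0$ for some $c>0,$ and $R$ is not integrable. The same argument applies to $1/\bar T$ and $\bar R.$

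The absence of spectral singularities is treated in \cite{AE} as automatic (see the proofs of Theorems~2.5 and 2.8 there), but it does not follow from rapid decay and \eqref{1.2}. For example, let $q_0=1/2$ and $r_0=1,$ and let all other values of the potentials be zero. Then \eqref{1.2} holds, and \eqref{2.5} gives
\begin{equation*}
\frac1T=\frac{1+z^2}{2},\qquad R=-\frac{2}{1+z^2}.
\end{equation*}
Taking principal values in \eqref{4.1} does not repair \eqref{4.6}. As $T$ has no poles in $|z|<1,$ that would give $\Omega_4=\hat R_4=1.$ However, $\mathbf M_{1l}=0$ for $l>1,$ so \eqref{5.2} with $n=1$ and $m=3$ forces $\Omega_4=0.$ With the kernel \eqref{3.4}, Theorems~\ref{thm:5.1}, \ref{thm:5.2}, and \ref{thm:6.1} cover such potentials as well.

\end{document}
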